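\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\de}{d_{\mathsf e}}
\newcommand{\dd}{d_{\mathsf d}}
\newcommand{\Vs}{\mathsf V_{\mathsf s}}
\newcommand{\Vc}{\mathsf V_{\mathsf c}}
\newcommand{\V}{\mathsf V}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Rate of Convergence of Strategic Communication with Side Information at the Decoder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An encoder commits to a strategy for describing a memoryless source over a noisy channel. A decoder with side information answers with a best reply for its own distortion function. Le Treust and Tomala identified the limit of the encoder's optimal expected distortion, and we determine how fast this limit is reached. The gap at blocklength $n$ is $O(\sqrt{\log n/n})$ for every finite instance. This order is exact when the information constraint binds and the side information is noisy and of full rank. We also obtain the exact constant when there is no side information, or when the two distortion functions coincide, for every channel outside an explicit resonant family. In particular, the expected distortion of a binary symmetric source over a binary symmetric channel converges at rate exactly $\sqrt{\log n/n}$ under any bandwidth mismatch that leaves a positive distortion. This answers a question of Kochman, Ordentlich and Polyanskiy. The converse shows that nearly optimal codes are necessarily digital.
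\end{abstract}

\section{Introduction}

How much does a strategic encoder lose because its blocks are finite? In the model of Le Treust and Tomala \cite{LT}, the encoder announces its strategy, and the decoder combines the channel output with side information in order to minimize a distortion of its own. The main theorem of \cite{LT} states that the encoder's optimal expected distortion $D_n$ converges to a single-letter value $D^\star$. It gives no rate.

The question is delicate even when the objectives are aligned, because an expectation lets good noise realizations compensate for bad ones. Depending on the source and the channel, the gap can be zero, of order $\log n/n$, or at least of order $n^{-1/2}$. Its worst-case order was left open in \cite{KOP}.

\subsection{Scenario and contributions}

We keep the model of \cite{LT} and allow $\rho$ channel uses per source symbol. Our results are organized around the formula
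\begin{align}
D_n-D^\star=\Big(\lambda\sqrt{\Vs+\rho\Vc}+o(1)\Big)\sqrt{\frac{\log n}{n}},\label{eq:formula}
\end{align}
where $\lambda$ is the shadow price of capacity, $\Vc$ is the channel dispersion and $\Vs$ is a dispersion caused by the side information.
\begin{itemize}
\item[1.] The gap is $O(\sqrt{\log n/n})$ for all finite sources, channels and distortion functions.
\item[2.] Suppose that $\lambda>0$ and that some side-information symbol is compatible with every source symbol. Then the right side of \eqref{eq:formula} is a lower bound, unless the channel satisfies an explicit algebraic coincidence that we call resonance. For resonant channels the bound holds with $\Vc$ removed.
\item[3.] Under these hypotheses and without resonance, \eqref{eq:formula} is an equality for persuasion without side information, and for equal distortion functions with side information.
\end{itemize}
Resonance cannot be ignored, since uncoded transmission sometimes has zero gap. We do not determine the constant for resonant channels. Nor do we determine it when side information is present and the optimal beliefs lie on the boundary of the decoder's best-reply regions. Section \ref{sec:main} states what is proved in these cases.

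\subsection{Related literature}

Persuasion with commitment is due to Kamenica and Gentzkow \cite{KG}. Its capacity-limited version was solved in \cite{JET} without side information and in \cite{LT} with side information, building on \cite{WZ,MS}. Other equilibrium notions and several decoders are treated in \cite{P2P,BRL}. These results are asymptotic, and we know of no convergence rate for any of them.

For equal distortion functions and no side information, Pilc \cite{Pilc} obtained an upper bound of order $\sqrt{\log n/n}$. Over a noiseless channel the order drops to $\log n/n$ \cite{ZYW}; see \cite{Fan} for recent variable-length results. The strongest earlier converse that we know is that of Kochman, Ordentlich and Polyanskiy \cite{KOP}. It gives $\Omega(n^{-1/2})$ for a binary symmetric source and channel with $\rho>1$, and does not apply for $\rho<1$. We share their starting point, that one code must serve all likely noise levels. Our resonance condition is a local form of the matching conditions of Gastpar, Rimoldi and Vetterli \cite{GRV}.

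Second-order terms are better understood under a constraint on an error or excess-distortion probability \cite{PPV,KV,He}. For the Wyner--Ziv problem, Li and Li \cite{LL} and Zhou \cite{Zhou} recently determined the $n^{-1/2}$ term under that criterion. The conditional variance defining $\Vs$ appears in their work, as do test channels adapted to the source type. Zhou's converse also begins with a posterior decomposition and an optimality gap. A bound on the excess-distortion probability does not say how much distortion is incurred on the excess event, which is the issue here.

Our proofs borrow soft covering \cite{Cuff}, the pinning argument of \cite{Montanari}, a comparison with an erasure channel \cite{PW}, and differentiation along a family of channels as in the area theorem \cite{MMRU}. The one deep result that we use is the Majority Is Stablest theorem \cite{MOO}.

Section \ref{sec:model} describes the problem, Section \ref{sec:char} states the results and Section \ref{sec:ex} evaluates them for binary sources. The proofs are in Appendices \ref{app:closure}--\ref{app:conv}.

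\section{Strategic communication problem}\label{sec:model}

\subsection{Coding strategies and distortion functions}

All alphabets are finite and logarithms are natural. The pairs $(U_i,Z_i)$, $i\le n$, are i.i.d.\ with law $P_{UZ}$, whose marginals have full support. The memoryless channel $T(y|x)$ is used $m=\rho n+O(1)$ times, and \cite{LT} is the case $m=n$. Without loss of generality, the rows of $T$ are distinct and every output is reachable. We assume that the capacity $C$ is positive, and we put
\[
R=\rho C,\qquad \eps_n=\sqrt{\log n/n}.
\]
We write $Q_Y^\star$ for the capacity-achieving output distribution and $\iota(x,y)=\log\big(T(y|x)/Q_Y^\star(y)\big)$. Recall that $\sum_yT(y|x)\iota(x,y)\le C$, with equality on the support of every capacity-achieving input. Hamming distance is denoted by $d_H$.

\begin{definition}[Strategies and distortions]
An encoding strategy is a map $\sigma:\mc U^n\to\Delta(\mc X^m)$, and a decoding strategy is a map $\tau:\mc Y^m\times\mc Z^n\to\Delta(\mc V^n)$. Given $\de,\dd:\mc U\times\mc Z\times\mc V\to\mathbb R$, we let $\de^{\,n}(\sigma,\tau)=\frac1n\sum_i\E\,\de(U_i,Z_i,V_i)$, and define $\dd^{\,n}$ in the same way.
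\end{definition}

\subsection{Strategic communication scenario}

The decoder knows $\sigma$ and chooses $\tau$ in the set $\mathsf{BR}(\sigma)$ of minimizers of $\dd^{\,n}(\sigma,\cdot)$. As in \cite{LT}, ties are broken against the encoder:
\[
D_n=\inf_\sigma\max_{\tau\in\mathsf{BR}(\sigma)}\de^{\,n}(\sigma,\tau).
\]
When $\de=\dd$, this is the least expected distortion of any code.

For a belief $p\in\Delta(\mc U)$, put
\[
P_p(z)=\sum_up(u)P(z|u),\qquad p^z(u)=\frac{p(u)P(z|u)}{P_p(z)},\qquad h(p)=\sum_zP_p(z)H(p^z).
\]
Each term of $h$ is concave in $p$, and $h(P_U)=H(U|Z)$. Let $\Psi(p)$ be the encoder's expected distortion when $U\sim p$ and the decoder, having seen $z$, plays the best reply to $p^z$ that is worst for the encoder.

Let $N=(Y^m,Z^n)$. The letter $i$ always indexes source symbols and $j$ channel uses. We write $N_{-i}$ for $N$ without $Z_i$, and $N_{-j}$ for $N$ without $Y_j$. The \emph{interim belief} $p_i=P(U_i=\cdot\,|N_{-i})$ has mean $P_U$, and the posterior of $U_i$ is $p_i^{Z_i}$. Best replies are chosen stage by stage, so
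\begin{align}
\max_{\tau\in\mathsf{BR}(\sigma)}\de^{\,n}(\sigma,\tau)=\frac1n\sum_i\E\,\Psi(p_i).\label{eq:stage}
\end{align}

\section{Characterizations}\label{sec:char}

\subsection{Splittings, dispersions and resonance}

For $g\in\mathbb R_+^{\mc U}$, write $\de(g,z,v)=\sum_ug(u)P(z|u)\de(u,z,v)$, and similarly for $\dd$. Two outputs $v,v'$ are \emph{$z$-equivalent} if $\dd(g,z,v)=\dd(g,z,v')$ for all $g$.

\begin{definition}[Obedience cones]
For a rule $a:\mc Z\to\mc V$, the cone $\mc K_a$ consists of the $g\in\mathbb R_+^{\mc U}$ such that, for every $z$,
\begin{align*}
\dd(g,z,a(z))&\le\dd(g,z,v)\quad\text{for all }v,\\
\de(g,z,a(z))&\ge\de(g,z,v)\quad\text{for all $v$ that are $z$-equivalent to }a(z).
\end{align*}
Let $\mc A$ be the set of rules whose cone has nonempty interior, and let $d_a(g)=\sum_z\de(g,z,a(z))$.
\end{definition}

Outside finitely many hyperplanes, the best replies at each $z$ form one equivalence class. Hence the closed cones $\mc K_a$, $a\in\mc A$, cover $\mathbb R_+^{\mc U}$. For beliefs in $\mc K_a$ we have $\Psi\ge d_a$, with equality in the interior.

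\begin{definition}[Splittings]
A splitting is a law $Q$ of $(U,W)$ on $\mc U\times\mc A$, with marginal $P_U$, whose columns $Q_a=Q(\cdot,a)=\mu_aq_a$ belong to $\mc K_a$. Here $\mu_a$ is a weight and $q_a$ a belief. With $Z$ drawn from $P(\cdot|U)$, we define
\begin{gather*}
d(Q)=\sum_ad_a(Q_a),\qquad I(Q)=I(U;W|Z)=h(P_U)-\sum_a\mu_ah(q_a),\\
D^\star(r)=\min\{d(Q):I(Q)\le r\}.
\end{gather*}
The function $D^\star$ is convex and non-increasing, and $-\lambda$ denotes its left derivative at $R$. A splitting is \emph{optimal} if it attains $D^\star(R)$. It is \emph{interior} if each nonzero column lies in the interior of its cone. The set $\mc P$ of \emph{optimal beliefs} consists of the $q_a$ that have positive weight in some optimal splitting.
\end{definition}

In particular, $\lambda>0$ whenever additional capacity would help the encoder.

\begin{definition}[Dispersions]
Let $\Vc$ be the minimum of $\Var\iota(X,Y)$ over capacity-achieving inputs. Let $\Vs$ be the minimum over optimal splittings of the continuous function
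\[
\V(Q)=\sum_{u,a}Q(u,a)\Var\bigg[\log\frac{P_{q_a}(Z)}{P_Z(Z)}\,\bigg|\,U=u\bigg].
\]
\end{definition}

The lower bounds use the \emph{overlap condition}
\begin{align}
\alpha:=\min_uP(z_0|u)>0\quad\text{for some }z_0\in\mc Z.\label{eq:overlap}
\end{align}
It holds without side information, with erased side information, and whenever $P_{Z|U}$ has positive entries. Under \eqref{eq:overlap} and $\lambda>0$, the set $\mc P$ is finite and its members have full support (Lemma \ref{lem:labels}).

\begin{definition}[Resonance]\label{def:res}
The channel is \emph{resonant} if there are distinct $q,q'\in\mc P$, outputs $y,y'$, inputs $(x_u)_{u\in\mc U}$ and $c>0$ such that
\[
T(y|x_u)>0\quad\text{and}\quad\frac{T(y'|x_u)}{T(y|x_u)}=c\,\frac{q'(u)}{q(u)}\qquad\text{for all }u.
\]
\end{definition}

Resonance means that one uncoded channel use can move a belief exactly from one optimal value to another. It forces a cross-ratio of four positive entries of $T$ to equal one of finitely many numbers different from $1$. Noiseless channels and erasure channels are therefore never resonant.

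\subsection{Main result}\label{sec:main}

\begin{theorem}[Main result]\label{thm:main}
Let $\Delta_n=D_n-D^\star(R)$.
\begin{itemize}
\item[1)] For every instance, $-O(1/n)\le\Delta_n\le O(\eps_n)$.
\item[2)] If $|\mc Z|=1$, or if $\Vs$ is attained by an interior optimal splitting, then
\[
\limsup_n\Delta_n/\eps_n\le\lambda\sqrt{\Vs+\rho\Vc}.
\]
\item[3)] Assume $\lambda>0$ and \eqref{eq:overlap}. For every channel, $\liminf_n\Delta_n/\eps_n\ge\lambda\sqrt{\Vs}$. If the channel is not resonant, then
\[
\liminf_n\Delta_n/\eps_n\ge\lambda\sqrt{\Vs+\rho\Vc}.
\]
\end{itemize}
\end{theorem}

For $m=n$, part 1) shows that $D^\star(C)$ is the limit $D_{\mathsf e}^\star$ found in \cite{LT}. The proof does not use that result.

\begin{corollary}[Exact order and exact constant]\label{cor:main}
Assume $\lambda>0$ and \eqref{eq:overlap}.
\begin{itemize}
\item[a)] If $P_{Z|U}$ has rank $|\mc U|$, then $\Delta_n=\Theta(\eps_n)$ for every channel. The same holds for any rank if the channel is not resonant and $\Vc>0$.
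\item[b)] Suppose that the channel is not resonant or that $\Vc=0$. If $|\mc Z|=1$ or $\de=\dd$, then \eqref{eq:formula} holds.
\end{itemize}
\end{corollary}

In the remaining cases our code keeps the decoder's beliefs at a distance of order $\eps_n$ from its thresholds, which enlarges the constant. We do not know whether this is necessary.

\subsection{Sketch of proof of Theorem \ref{thm:main}}

\textit{Achievability.} Put $\V=\Vs+\rho\Vc$. Backing off from capacity by $b$ costs about $\lambda b$ and leaves a decoding failure probability of about $\exp(-nb^2/2\V)$. The best choice is $b\approx\sqrt{\V}\eps_n$. A constant-composition code makes the decoder's posteriors nearly exchangeable, so we can control them much more precisely than an average divergence bound would allow.

\textit{Converse.} We must exclude codes that degrade gracefully. Near-optimality forces most interim beliefs close to a finite set of \emph{labels}. We show that the labels are almost unaffected by resampling the side information. Without resonance they are also almost unaffected by resampling the channel noise. Otherwise Majority Is Stablest would produce single channel outputs that switch labels, and Bayes' rule would then give resonance.

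Hence the decoder essentially recovers the labels and the channel input. It continues to do so when the noise is tilted by almost $\sqrt{\log n}$ standard deviations, because a failure there would cost more than $\eps_n$. Along this tilt, the divergence of $N$ from a fixed product law decreases by almost $\sqrt{\V n\log n}$. It must therefore have been that large to begin with, and the encoder pays $\lambda/n$ for each unit of it.

\subsection{Convex closure formulation}

The next two lemmas make the Lagrangian formulation of \cite{JET,LT} quantitative. Define
\begin{gather*}
I_\sigma=h(P_U)-\frac1n\sum_i\E\,h(p_i),\qquad\Pi=(Q_Y^\star)^{\otimes m}\otimes P_Z^{\otimes n},\\
D_Z(p\|q)=\sum_zP_p(z)D(p^z\|q^z).
\end{gather*}

\begin{lemma}[Optimality gap]\label{lem:gap}
There is an affine function $\varphi$ such that $L_a=d_a-\lambda h-\varphi$ is nonnegative on the beliefs of $\mc K_a$ for each $a\in\mc A$, and such that, with $L=\Psi-\lambda h-\varphi\ge0$, every $\sigma$ satisfies
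\begin{align}
\max_{\tau\in\mathsf{BR}(\sigma)}\de^{\,n}(\sigma,\tau)-D^\star(R)&=\frac1n\sum_i\E\,L(p_i)+\lambda(R-I_\sigma),\label{eq:gap}\\
nI_\sigma&\le mC-D(P_N\|\Pi).\label{eq:info}
\end{align}
\end{lemma}

\begin{lemma}[Labels]\label{lem:labels}
Assume $\lambda>0$ and \eqref{eq:overlap}. Call $q$ a label if $q\in\mc K_a$ and $L_a(q)=0$ for some $a\in\mc A$. The set $\mc L$ of labels is finite, contains $\mc P$, and consists of beliefs with full support. Any distribution $\mu$ on $\mc L$ with mean $P_U$ and $\sum_q\mu(q)D_Z(q\|P_U)=R$ defines an optimal splitting. Finally, there are a constant $K$ and a map $\ell:\Delta(\mc U)\to\mc L$ such that $D_Z(p\|\ell(p))\le KL(p)$ for all $p$.
\end{lemma}

\section{Examples with a binary source}\label{sec:ex}

We write $H_b$ for the binary entropy, and we take $0<\delta<1/2$.

\subsection{Binary symmetric source and channel}

Let the source be uniform, with no side information and with Hamming distortion for both players. Let the channel be binary symmetric with crossover probability $\delta$, and assume $R<\log2$. Then $D=D^\star(R)$ solves $H_b(D)=\log2-R$, and the optimal beliefs are $D$ and $1-D$. Moreover $1/\lambda=\log\frac{1-D}{D}$ and $\Vc=\delta(1-\delta)\log^2\frac{1-\delta}{\delta}$.

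The channel is resonant exactly when $D=\delta$, that is, when $\rho=1$. For $m=n$, uncoded transmission gives $\Delta_n=0$. For every $\rho\ne1$,
\[
\Delta_n\sim\frac{\log\frac{1-\delta}{\delta}}{\log\frac{1-D}{D}}\sqrt{\rho\,\delta(1-\delta)\,\frac{\log n}{n}}.
\]
This settles the scaling left open in \cite{KOP}, for bandwidth expansion and for bandwidth compression.

\subsection{Wyner--Ziv's doubly symmetric binary source}

Keep the uniform source and the Hamming distortions, and let $Z$ be $U$ flipped with probability $\delta$. Assume $R<H_b(\delta)$. Put $q*\delta=q(1-\delta)+(1-q)\delta$ and $f(q)=H_b(q*\delta)-H_b(q)$. Let $q^\star\in(0,\delta)$ solve $f(q)=(q-\delta)f'(q)$, and let $q=\min\{q^\star,f^{-1}(R)\}$, with the inverse taken on $[0,1/2]$.

By \cite{WZ} and \cite[Sec.~IV]{LT}, an optimal splitting puts weight $R/(2f(q))$ on each of $q$ and $1-q$, and the rest on $1/2$. It is the only one. Indeed, by symmetry $\varphi$ can be taken constant, the labels are then among these three beliefs, and the constraints fix the weights. For every non-resonant channel, including a noiseless one,
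\[
\Delta_n\sim\frac{1}{|f'(q)|}\bigg(\frac{R\,\delta(1-\delta)}{f(q)}\log^2\frac{1-q*\delta}{q*\delta}+\rho\Vc\bigg)^{1/2}\sqrt{\frac{\log n}{n}}.
\]

\subsection{Distinct distortions with side information}

Take any binary source, any $Z$ that is not independent of $U$, and any distortion functions and channel with $\lambda>0$. Condition \eqref{eq:overlap} holds, since otherwise $Z$ would determine $U$ and $\lambda$ would vanish. The matrix $P_{Z|U}$ has rank two. Hence $\Delta_n=\Theta(\sqrt{\log n/n})$. This applies to the binary family of \cite[Sec.~IV]{LT} whenever the side information is informative and $\lambda>0$.

\appendices

\section{Proofs of Lemmas \ref{lem:gap}, \ref{lem:labels} and Corollary \ref{cor:main}}\label{app:closure}

\begin{IEEEproof}[Proof of Lemma \ref{lem:gap}]
Let $F(p)=\min\{d_a(p):p\in\mc K_a\}-\lambda h(p)$. Merging beliefs of the same cone preserves the distortion and does not increase the rate. Hence the convex closure of $F$ at $P_U$ equals
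\[
\min_Q\{d(Q)+\lambda I(Q)\}-\lambda h(P_U)=D^\star(R)+\lambda R-\lambda h(P_U),
\]
because $-\lambda$ is a subgradient of $D^\star$ at $R$. Since $P_U$ has full support, $F$ has an affine minorant $\varphi$ that takes this value at $P_U$. Equation \eqref{eq:gap} follows from \eqref{eq:stage} and $\E p_i=P_U$. For \eqref{eq:info},
\begin{align*}
nI_\sigma&\le I(U^n;Y^m|Z^n)\le I(X^m;Y^m|Z^n)\\
&=\sum_j\E\,\iota(X_j,Y_j)-D(P_N\|\Pi)\le mC-D(P_N\|\Pi).
\end{align*}
\end{IEEEproof}

The lower bound in part 1) of Theorem \ref{thm:main} follows at once.

\begin{IEEEproof}[Proof of Lemma \ref{lem:labels}]
The term of $h$ indexed by $z_0$ is strictly concave. At the boundary of the simplex it has infinite slope toward any belief of full support. Thus $L_a$ has a unique minimizer $q^\circ_a$ among the beliefs of $\mc K_a$, and $q^\circ_a$ has full support. In particular each cone contributes at most one label.

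Every splitting satisfies $d(Q)-D^\star(R)=\sum_a\mu_aL_a(q_a)+\lambda(R-I(Q))$. So $Q$ is optimal if and only if $I(Q)=R$ and $L_a(q_a)=0$ whenever $\mu_a>0$. Since $I(Q)=\sum_a\mu_aD_Z(q_a\|P_U)$, this proves the assertions on $\mc P$ and on $\mu$.

The Bregman divergence of $-h$ is $D_Z$. First-order optimality therefore gives
\[
L(p)\ge L_a(p)\ge L_a(q^\circ_a)+\lambda D_Z(p\|q^\circ_a)\qquad\text{for }p\in\mc K_a.
\]
Given $p$, choose such an $a$. If $L_a(q_a^\circ)=0$, set $\ell(p)=q_a^\circ$. Otherwise $L(p)$ is at least a positive constant, and any label will do, since $D_Z(\cdot\|q)$ is bounded when $q$ has full support.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:main}]
For a), we show that full rank implies $\Vs>0$. If $\Vs=0$, then for each belief $q$ of a minimizing splitting, $P_q/P_Z$ is constant on the support of every $P(\cdot|u)$. These supports share $z_0$, so $P_q=P_Z$. Full rank gives $q=P_U$, which contradicts $I(Q)=R>0$.

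For b), we show that $\de=\dd$ makes every optimal splitting interior. Suppose that a zero $q$ of $L_a$ lies on the boundary of $\mc K_a$. As $q$ has full support, there is a rule $a'$ with $d_{a'}\ne d_a$ and $d_{a'}(q)=d_a(q)$. Since $\Psi\le\min(d_a,d_{a'})$, the function $L$ lies below two smooth functions that vanish at $q$ with different gradients along the simplex. It is then negative somewhere near $q$, a contradiction.
\end{IEEEproof}

\section{Achievability proof of Theorem \ref{thm:main}}\label{app:ach}

Put $\V=\Vs+\rho\Vc$, and fix $\eta>0$ and $s\in(0,R)$. Let $Q^\star$ be an optimal splitting that attains $\Vs$, interior if possible. Let $Q^s$ attain $D^\star(R-s)$, and put $\lambda_s=(D^\star(R-s)-D^\star(R))/s$. Throughout, $n$ is large.

\subsection{Choice of the joint type}

There is a splitting $Q^\circ$ with every column in the interior of its cone. To build it, take a small interior vector in each cone. What remains of $P_U$ lies in some cone, and we add it to the corresponding column.

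Call the type $\hat P$ of $U^n$ \emph{typical} if $\|\hat P-P_U\|_1\le K_0\eps_n$, where $K_0$ is chosen so that this fails with probability at most $n^{-4}$. Each typical type has probability $n^{-O(1)}$. For a typical $\hat P$, put
\begin{gather*}
t=t_n+K_1\|\hat P-P_U\|_1,\qquad b=\sqrt{\V+\eta}\,\eps_n+K_2t,\\
Q=(1-t)\Big[\Big(1-\frac bs\Big)Q^\star+\frac bsQ^s\Big]+tQ^\circ+\Xi.
\end{gather*}
The correction $\Xi=O(\|\hat P-P_U\|_1+1/n)$ makes $Q$ an $n$-type with marginal $\hat P$. We take $t_n=K_3\eps_n$ for part 1), and $t_n=n^{-1/2}$ for part 2). We use the notation $\mu_a$, $q_a$, $d(Q)$, $\V(Q)$ for this $Q$ too, and $I(Q)=h(\hat P)-\sum_a\mu_ah(q_a)$.

For $K_1$ large, $Q^\circ+\Xi/t$ stays close to $Q^\circ$. Hence, for a constant $c>0$,
\begin{align}
\|g-Q_a\|_\infty\le ct\ \Longrightarrow\ g\in\operatorname{int}\mc K_a.\label{eq:margin}
\end{align}
In particular all entries of $Q$ are at least $cn^{-1/2}$.

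The map $Q\mapsto\sum_a\mu_ah(q_a)$ is concave and nonnegative, and $h$ is smooth near $P_U$. Thus $I(Q)\le R-b+K't$, with $K'$ independent of $K_2$ and $K_3$. Taking $K_2=K'$, and using $\E\|\hat P-P_U\|_1=O(n^{-1/2})$, we obtain
\begin{align}
I(Q)&\le R-\sqrt{\V+\eta}\,\eps_n,\label{eq:rate}\\
\E\big[d(Q)\,\big|\,\hat P\text{ typical}\big]&\le D^\star(R)+\lambda_s\sqrt{\V+\eta}\,\eps_n+O(t_n).\label{eq:cost}
\end{align}
Moreover $Q=Q^\star+O(\eps_n)$, uniformly over typical types.

\subsection{Random codebook}

Fix a typical $\hat P$. Let $\mc T$ be its type class, and let $S$ be the number of sequences $u^n$ having joint type $Q$ with a given word of type $Q_W$. Draw $M=\lceil n^{11}|\mc T|/S\rceil$ words $W^n(\hat P,l)$ independently and uniformly from the type class of $Q_W$. Then $\log M\le nI_Q(U;W)+O(\log n)$. To each index $J=(\hat P,l)$, attach an independent word $X^m(J)$, drawn i.i.d.\ from a capacity-achieving input that attains $\Vc$.

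The encoder chooses $l$ uniformly among the indices whose word has joint type $Q$ with $U^n$, and sends $X^m(J)$. On atypical types it sends a fixed word.

For each $u^n\in\mc T$, the number of admissible indices is binomial with mean at least $n^{11}$. By Chernoff's bound and a union bound, with probability tending to one all these numbers are within a factor $1\pm n^{-4}$ of their means. For such a codebook, the true law $P$ of $(J,U^n,N)$ is within $O(n^{-4})$ in total variation of the following law $\tilde P$. The type is conditioned to be typical, $l$ is uniform, and $U^n$ is uniform among the $S$ sequences compatible with $W^n(J)$. The observations are generated as usual.

\subsection{Posterior of the index}

We work under $\tilde P$, averaged over the codebook. The posterior odds against the true index are
\[
\frac{\sum_{J'\ne J}\tilde P(J')\,T^m(Y^m|X^m(J'))\,\tilde P(Z^n|J')}{\tilde P(J)\,T^m(Y^m|X^m(J))\,\tilde P(Z^n|J)}.
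\]
Averaged over the other codewords, the numerator is at most $2\Pi(N)$. By Markov's inequality it is at most $2n\Pi(N)$, except with probability $1/n$. Similarly $\tilde P(Z^n|J)\ge n^{-1}\prod_iP_{q_{W_i}}(Z_i)$, except with probability $1/n$. Outside these two events, the odds are at most $n^{-2}$ as soon as
\begin{align}
\sum_j\iota(X_j,Y_j)+\sum_i\log\frac{P_{q_{W_i}}(Z_i)}{P_Z(Z_i)}\ge nI_Q(U;W)+K\log n,\label{eq:thr}
\end{align}
for a suitable constant $K$.

Given $(J,U^n,W^n)$, the left side of \eqref{eq:thr} is a sum of independent terms of size $O(\log n)$. Its mean is at least $mC+nI_Q(W;Z)$, and its variance is $n(\V+o(1))$. By \eqref{eq:rate} and Bernstein's inequality, \eqref{eq:thr} fails with probability at most
\[
\exp\Big(-\frac{(\V+\eta-o(1))\log n}{2\V+o(1)}\Big)=o(n^{-1/2}).
\]
We can therefore fix a codebook that satisfies the total variation bound, and for which $\tilde P(J|N)\ge1-n^{-2}$ except with probability $o(n^{-1/2})$.

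We also have $\tilde\E\|P_{U^n|N}-\tilde P_{U^n|N}\|_1=O(n^{-4})$. Hence, outside an event of $\tilde P$-probability $o(n^{-1/2})$,
\begin{align}
\|P_{U^n|N}-\tilde P_{U^n|J,Z^n}\|_1=O(n^{-2}).\label{eq:post}
\end{align}

\subsection{Control of the posterior beliefs}

Let $\hat Q$ be the joint type of $(U^n,W^n,Z^n)$. Under $\tilde P$ and given $(J,Z^n)$, the stages with $(W_i,Z_i)=(a,z)$ are exchangeable. At such a stage, the conditional law of $U_i$ is therefore proportional to $u\mapsto\tilde\E[\hat Q(u,a,z)|J,Z^n]$.

By Bernstein's inequality, except with probability $n^{-4}$,
\[
|\hat Q(u,a,z)-Q(u,a)P(z|u)|\le K_4\sqrt{\mu_a}\,\eps_n\qquad\text{for all }u,a,z.
\]
The left side vanishes if $|\mc Z|=1$. The conditional expectation obeys the same bound up to $n^{-2}$, except with probability $n^{-2}$. Combine this with \eqref{eq:post}. Outside an event of probability $o(n^{-1/2})$, the true posterior at every stage with $(W_i,Z_i)=(a,z)$ is proportional to $(g(u)P(z|u))_u$ for some $g$ with
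\begin{align}
\|g-Q_a\|_\infty\le K_5\big(\sqrt{\mu_a}\,\eps_n\mathbf 1\{|\mc Z|>1\}+n^{-2}\big).\label{eq:g}
\end{align}
The constant $K_5$ does not depend on $K_3$. We check that $g\in\operatorname{int}\mc K_a$ in each case.
\begin{itemize}
\item For part 1), this follows from \eqref{eq:margin} once $K_3$ is large.
\item If $|\mc Z|=1$, it follows from \eqref{eq:margin} because $n^{-2}=o(t_n)$.
\item Suppose that $Q^\star$ is interior. If $Q^\star_a\ne0$, then $g$ tends to the interior point $Q_a^\star$. If $Q_a^\star=0$, then $\mu_a=O(\eps_n)$, so \eqref{eq:g} is $o(t_n)$ and \eqref{eq:margin} applies.
\end{itemize}
Thus the worst best reply gives the encoder the same posterior expected distortion as $a(z)$. Using \eqref{eq:post} again and averaging,
\[
\max_{\tau\in\mathsf{BR}(\sigma)}\de^{\,n}(\sigma,\tau)=\tilde\E\,d(Q)+o(n^{-1/2}).
\]
Equation \eqref{eq:cost} now proves part 1). For part 2) it gives $\limsup\Delta_n/\eps_n\le\lambda_s\sqrt{\V+\eta}$, and we let $s$ and $\eta$ tend to zero.

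\section{Converse proof of Theorem \ref{thm:main}}\label{app:conv}

Assume $\lambda>0$ and \eqref{eq:overlap}, and take strategies $\sigma=\sigma_n$ within $1/n$ of the infimum. From now on $U,X,Y,Z$ denote whole sequences, and $K,c>0$ are constants independent of $n$. Put $\V=\Vs$ for a general channel and $\V=\Vs+\rho\Vc$ for a non-resonant one. We may assume $\V>0$. By Lemma \ref{lem:gap}, it suffices to prove that
\begin{align}
D(P_N\|\Pi)\ge(1-o(1))\sqrt{\V n\log n}.\label{eq:goal}
\end{align}

\subsection{The defect of a code}

Let $\ell_i=\ell_i(N)=\ell(p_i)$, which does not depend on $Z_i$, and let $\ell(N)=(\ell_i)_{i\le n}$. Put $\nu_i=\ell_i^{Z_i}$ and $\nu=\bigotimes_i\nu_i$. Define
\[
\Omega=\sum_j\iota(X_j,Y_j)-\sum_i\log\frac{\nu_i(U_i)}{P(U_i|Z_i)}=\log\frac{P(U,X,N)}{\Pi(N)\,\nu(U)\,\sigma(X|U)},
\]
and $G=mC-\sum_j\E\,\iota(X_j,Y_j)\ge0$. The two expressions for $\Omega$ give
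\begin{align}
G+\E\Omega&=mC-nI_\sigma+\sum_i\E\,D_Z(p_i\|\ell_i)=O(n\eps_n),\label{eq:def1}\\
\E\Omega&=D(P_N\|\Pi)+\E\,D(P_{U|N}\|\nu)+I(X;Y|U).\label{eq:def2}
\end{align}
The estimate in \eqref{eq:def1} uses Lemmas \ref{lem:gap} and \ref{lem:labels} and part 1) of the theorem. Thus $G$ and all three terms of \eqref{eq:def2} are $o(n)$. Since $\E e^{-\Omega}\le1$, we also have $\E|\Omega|=O(n\eps_n)$.

We record four tools. First, since $\nu$ is a product, any random variable $F$ satisfies
\begin{align}
\sum_i\E\,D(P_{U_i|N,F}\|\nu_i)\le\E\,D(P_{U|N,F}\|\nu)=I(U;F|N)+o(n).\label{eq:T1}
\end{align}

Second, fix $\beta\in(0,1)$. Let $B$ be an independent random set containing each $i$ independently with probability $1-\beta$, and put $\pi_i=P(U_i=\cdot\,|N,B,U_{B\setminus i})$. Then
\begin{align}
\sum_i\E\,D(\pi_i\|\nu_i)\le\beta^{-1}\E\,D(P_{U|N}\|\nu)=o(n).\label{eq:T2}
\end{align}
To see this, reveal the $U_i$ at independent uniform times in $[0,1]$. By the chain rule, $\E D(P_{U|N}\|\nu)$ is the integral over $\beta\in[0,1]$ of the left side of \eqref{eq:T2}. That side is non-increasing in $\beta$ by convexity.

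Third, if a single input $X_j$ has law $\pi$, then Pinsker's inequality and the distinctness of the rows of $T$ give
\begin{align}
I(X_j;Y_j)\ge\frac18\sum_{x,x'}\pi(x)\pi(x')\|T(\cdot|x)-T(\cdot|x')\|_1^2\ge c\,\E[1-\pi(X_j)].\label{eq:T3}
\end{align}

Fourth, distinct labels remain distinct after updating by $z_0$. Suppose that $Z_i=z_0$ has conditional probability at least $\alpha/2$ given two random labels $q,q'$. Then
\begin{align}
P(q\ne q')\le K\,\E\|q^{Z_i}-q'^{Z_i}\|_1^2.\label{eq:T4}
\end{align}

\subsection{Resampling the side information}

Let $N'=(Y',Z')$ be a conditionally independent copy of $N$ given $(U,X)$. For a set $A$ of coordinates, let $N^A$ be $N$ with the coordinates in $A$ taken from $N'$. Put
\[
\chi_i(A)=P\big(\ell_i(N)\ne\ell_i(N^A)\,\big|\,U,X\big)=\sum_{q\in\mc L}\E\big[\Var_A\mathbf 1\{\ell_i=q\}\,\big|\,U,X\big],
\]
where $\Var_A$ is the variance over the coordinates in $A$. The coordinates of $N$ are independent given $(U,X)$, so $\chi_i$ is monotone and subadditive in $A$. Let $\chi(A)=\frac1n\sum_i\E\chi_i(A)$. Here $A$ may depend on $(U,X)$ and on independent randomness. We write $A_Y$ and $A_Z$ for the coordinates of $Y$ and of $Z$, and $A_N$ for their union.

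\begin{lemma}\label{lem:Z}
We have $\chi(A_Z)\to0$.
\end{lemma}

\begin{IEEEproof}
Take $\beta=1/2$ in \eqref{eq:T2}. The posterior $\pi_i$ does not depend on $Z_{B\setminus i}$. Resampling these coordinates therefore leaves $\pi_i$ unchanged, and it turns $\ell_i(N)$ into $\ell_i(N^B)$. On average over $i$, $\pi_i$ is close to both $\ell_i(N)^{Z_i}$ and $\ell_i(N^B)^{Z_i}$. So $\chi(B)\to0$ by \eqref{eq:T4}. The complement of $B$ in $A_Z$ has the same law as $B$, and subadditivity concludes.
\end{IEEEproof}

\begin{lemma}\label{lem:w}
Let $w=\ell(Y,Z')$, or let $w=\ell(N')$ and assume $\chi(A_N)\to0$. Then
\begin{align}
\E\,d_H(w,\ell(N))=o(n),\qquad\E\,D\big(P_{U|w,Y}\,\big\|\,\textstyle\bigotimes_iw_i\big)=o(n).\label{eq:w}
\end{align}
In the second case, we also have $H(X|w)=o(n)$ and $\E\,D(P_{U|w,X}\|\bigotimes_iw_i)=o(n)$.
\end{lemma}

\begin{IEEEproof}
The first estimate is Lemma \ref{lem:Z} or the assumption. Fano's inequality gives $H(w|N)=o(n)$. By \eqref{eq:T1}, and because labels have full support, $\E D(P_{U|N,w}\|\bigotimes_iw_i^{Z_i})=o(n)$.

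Given $(U,w,Y)$, the sequence $Z$ has law $\bigotimes_iP(\cdot|U_i)$. The chain rule yields
\begin{align}
\E D\big(P_{U|w,Y}\big\|\textstyle\bigotimes_iw_i\big)=\E D\big(P_{Z|w,Y}\big\|\bigotimes_iP_{w_i}\big)+o(n).\label{eq:chain}
\end{align}
By \eqref{eq:overlap}, $Z$ is a noisy function of $(A,U_A)$, where $A$ keeps each stage independently with probability $1-\alpha$. For any law $P'$ on $\mc U^n$, the chain rule and convexity give
\[
D\big(P'_{U_A}\big\|\textstyle\bigotimes_{i\in A}w_i\big)\le\displaystyle\sum_{i\in A}\E_{P'}D\big(P'_{U_i|U^{i-1}}\big\|w_i\big).
\]
Averaging over $A$ shows that the divergence on the right of \eqref{eq:chain} is at most $1-\alpha$ times the one on the left. This proves \eqref{eq:w}.

It follows that $I(U;Y|w)$ and $\E D(P_{U|w}\|\bigotimes_iw_i)$ are $o(n)$. In the second case, $Y$ is independent of $(U,w)$ given $X$, so
\[
\sum_jI(X_j;Y_j|X^{j-1},w)\le I(X;Y|w)\le I(U;Y|w)+I(X;Y|U)=o(n).
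\]
By \eqref{eq:T3} and Fano's inequality, $H(X|w)=o(n)$. The last claim follows because $I(U;X|w)\le H(X|w)$.
\end{IEEEproof}

\begin{lemma}[Empirical distributions]\label{lem:types}
In probability, the joint type of $(U,\ell(N))$ approaches the set of optimal splittings supported on labels, and the type of $X$ approaches the set of capacity-achieving inputs. In particular, the expected number of $i$ with $\ell_i\notin\mc P$ is $o(n)$.
\end{lemma}

\begin{IEEEproof}
We use the fact that an event of probability $e^{-cn}$ under one law has probability $o(1)$ under any law at divergence $o(n)$ from it. Take $w=\ell(Y,Z')$, so that $(U,w)$ has the law of $(U,\ell(N))$. By \eqref{eq:w} and Hoeffding's inequality, the joint type of $(U,w)$ is $\hat\mu(q)q(u)+o(1)$, where $\hat\mu$ is the type of $w$. Hence $\hat\mu$ has mean $P_U+o(1)$.

Since $G=o(n)$, we have $\sum_j\iota(X_j,Y_j)=nR+o(n)$ in probability. Since $\Omega$ and $d_H(w,\ell(N))$ are $o(n)$ in probability,
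\[
\frac1n\sum_i\log\frac{w_i^{Z_i}(U_i)}{P(U_i|Z_i)}\longrightarrow R.
\]
By the law of large numbers given $(U,w)$, the left side is $\sum_q\hat\mu(q)D_Z(q\|P_U)+o(1)$. Lemma \ref{lem:labels} and compactness prove the first claim.

For the second, $D(P_N\|\Pi)=o(n)$ forces the type of $Y$ to converge to $Q^\star_Y$. So the type of $X$ induces an output law tending to $Q_Y^\star$. Since $G=o(n)$, it also concentrates on the inputs with $\sum_yT(y|x)\iota(x,y)=C$. Every limit of such types achieves capacity.
\end{IEEEproof}

\subsection{Resampling the channel noise}

We use the following form of Majority Is Stablest \cite[Theorem 4.4]{MOO}. Let $f$ be a $\{0,1\}$-valued function of independent finite random variables whose atoms have probability at least $a>0$. Let $A$ contain each coordinate independently with probability $\gamma\in(0,1)$. For every $\epsilon>0$ there is $\kappa=\kappa(a,\gamma,\epsilon)>0$ such that, if $\E\Var_{\{k\}}f\le\kappa$ for all $k$, then
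\[
\E[f(N)f(N^A)]\le P(G_1\le x,\ G_2\le x)+\epsilon.
\]
Here $G_1,G_2$ are standard normal with correlation $1-\gamma$, and $P(G_1\le x)=\E f$. Since
\[
\E f-P(G_1\le x,G_2\le x)=\int_{1-\gamma}^1\frac{e^{-x^2/(1+r)}}{2\pi\sqrt{1-r^2}}\,dr\ge\frac{e^{-x^2}\sqrt\gamma}{2\pi},
\]
we get the following consequence. For each $v>0$ there is $c_v>0$ such that, for each $\gamma$, some $\kappa>0$ satisfies
\begin{align}
\Var f\ge v\ \text{ and }\ \max_k\E\Var_{\{k\}}f\le\kappa\quad\Longrightarrow\quad P\big(f(N)\ne f(N^A)\big)\ge c_v\sqrt\gamma.\label{eq:mis}
\end{align}

\begin{proposition}[Nearly optimal codes are digital]\label{prop:digital}
If the channel is not resonant, then $\chi(A_N)\to0$.
\end{proposition}

\begin{IEEEproof}
Suppose that $\chi(A_N)$ stays above a positive constant along a subsequence, to which we restrict.

\emph{Step 1: noise stability.} Let $A\subset A_Y$ depend on $(U,X)$ and on independent randomness, with $\E|A|\le\gamma m$. Apply \eqref{eq:T1} with $F=(A,Y'_A)$. The pair $(N,N^A)$ is exchangeable given $(U,X,A)$. So the posterior of $U_i$ given $(N,N^A,A)$ is close to both $\ell_i(N)^{Z_i}$ and $\ell_i(N^A)^{Z_i}$. Pinsker's inequality and \eqref{eq:T4} give
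\begin{align}
\chi(A)\le K\big(\gamma+I(U;A|N)/n\big)+o(1).\label{eq:stab}
\end{align}
If $A$ is an independent subset of $A_N$ of density $\gamma$, then \eqref{eq:stab} and Lemma \ref{lem:Z} give $\chi(A)\le K\gamma+o(1)$.

\emph{Step 2: many influential channel outputs.} Take $i$ uniform. For some $v>0$, with probability at least $v$ over $(i,U,X)$, one of the functions $\mathbf 1\{\ell_i=q\}$ has conditional variance at least $v$. Choose $\gamma$ with $K\gamma<vc_v\sqrt\gamma/2$, and take $\kappa$ from \eqref{eq:mis}. By Step 1, with probability at least $v/2-o(1)$ some coordinate $k$ has $\chi_i(\{k\})\ge\kappa$. By Lemma \ref{lem:Z}, with probability at least $v/3$ such a coordinate lies in $A_Y$.

Given $(U,X)$, join $i$ to $j$ when $\chi_i(\{j\})\ge\kappa$. Let $\mc M=\mc M(U,X)$ be a maximal matching of this bipartite graph, and let $A$ be its set of channel endpoints. Every non-isolated $i$ has a neighbor in $A$, so $\chi(A)\ge\kappa v/3$ by monotonicity. If $\E|A|\le\gamma'm$ with $\gamma'\le1/2$, then $I(U;A|N)\le H(A)\le mH_b(\gamma')$. Thus \eqref{eq:stab} forces $\E|\mc M|\ge c_1n$ for some $c_1>0$.

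\emph{Step 3: a matching known to the decoder.} Let $2c_2$ be the smallest entry of the beliefs $q^{z_0}$, $q\in\mc L$. Fix $\zeta\in(0,c_2]$ with $\zeta<1/2$, and $\beta\in(0,1/2]$. Both will be chosen later. With $B$ and $\pi_i$ as in \eqref{eq:T2}, say that $i$ is \emph{off at $N$} if $\|\pi_i-\nu_i\|_1>\zeta$. Put $e_i(N)=P(i\text{ is off at }N\,|\,N)$. By \eqref{eq:T2}, $\sum_i\E\,e_i(N)=o(n)$.

Fix $\kappa_1\in(0,1)$. Call $(i,j)$ an \emph{edge at $N$} if $Z_i=z_0$ and there is $y'$ with the following properties. Here $y$ is the value of $Y_j$, and $\tilde N$ is $N$ with $y$ replaced by $y'$.
\begin{itemize}
\item[(i)] The labels $\ell_i(N)$ and $\ell_i(\tilde N)$ are distinct.
\item[(ii)] Both belong to $\mc P$, and $e_i(N),e_i(\tilde N)\le\kappa_1^2/4$.
\item[(iii)] $P(Y_j=y,\,Y_j'=y'\,|\,N_{-j})\ge\kappa_1$.
\end{itemize}
For $(i,j)\in\mc M$, try $y'=Y_j'$. Given $(U,X)$, the event that $Z_i=z_0$ and (i) holds has probability at least $\alpha\kappa$. Also, given $(U,X)$, $\tilde N$ has the law of $N$. By Lemma \ref{lem:types}, (ii) therefore fails for $o(n)$ pairs of $\mc M$ in expectation. For each fixed $j$, (iii) fails with probability at most $|\mc Y|^2\kappa_1$.

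Choose $\kappa_1$ small, independently of $\zeta$ and $\beta$. A maximum matching $\mc M'$ among the edges at $N$ then satisfies $\E|\mc M'|\ge\alpha\kappa c_1n/2$ for large $n$. We choose $\mc M'$, and a witness $y'$ for each of its edges, as functions of $N$ alone.

\emph{Step 4: most inputs are determined.} Say that $j$ is \emph{unsure} if $P(X_j=\cdot\,|N_{-j},B,U_B)$ gives mass less than $1-\zeta$ to the true input. We have
\[
\sum_jI(X_j;Y_j|N_{-j},B,U_B)\le I(X;Y|Z,B,U_B)\le\beta n\log|\mc U|+I(X;Y|U).
\]
By \eqref{eq:T3}, the expected number of unsure $j$ is at most $K\beta n/\zeta+o(n)$.

\emph{Step 5: matched inputs are not determined.} Fix $N$ and $(i,j)\in\mc M'$. By (ii) and (iii), we have $P(Y'_j=y'|N)\ge\kappa_1$ and
\[
P(Y_j'=y',\ i\text{ off at }\tilde N\,|\,N)\le\frac{P(Y_j'=y',\ i\text{ off at }\tilde N\,|\,N_{-j})}{P(Y_j=y|N_{-j})}\le\frac{e_i(\tilde N)}{\kappa_1}\le\frac{\kappa_1}4.
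\]
Being off does not depend on whether $i\in B$. So, with probability at least $\kappa_1/4$ given $N$, we have $Y'_j=y'$, $i\in B$, and $i$ is off at neither $N$ nor $\tilde N$.

Fix a value of $O=(N,B,U_{B\setminus i})$ that occurs on this event. We claim that, if $\zeta$ is small enough in terms of $T$ and $\mc P$,
\begin{align}
P(j\text{ unsure}\,|\,O)\ge c_2\,P(Y_j'=y'|O).\label{eq:claim}
\end{align}
Every $u$ has $P(U_i=u|O)\ge c_2$. Let $\psi_u$ be the law of $X_j$ given $(N_{-j},B,U_{B\setminus i})$ and $U_i=u$. There are three cases.
\begin{itemize}
\item For some $u$, no input $x$ has both $\psi_u(x)\ge1-\zeta$ and $T(y|x)>0$. Then $U_i=u$ makes $j$ unsure, and \eqref{eq:claim} holds.
\item Each $u$ has such an input $x_u$, and $T(y'|x_u)=0$ for all $u$. Then $Y'_j=y'$ implies $X_j\ne x_{U_i}$, which makes $j$ unsure. Again \eqref{eq:claim} holds.
\item Each $u$ has such an input $x_u$, and $T(y'|x_u)>0$ for some $u$.
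\end{itemize}
In the last case, Bayes' rule shows that the ratio of the posteriors $\pi_i(u)$ at $\tilde N$ and at $N$ is proportional to
\[
\frac{\sum_x\psi_u(x)T(y'|x)}{\sum_x\psi_u(x)T(y|x)}=\frac{T(y'|x_u)}{T(y|x_u)}+O(\zeta).
\]
Put $q=\ell_i(N)$ and $q'=\ell_i(\tilde N)$. As $i$ is off at neither point, the same ratio is proportional to $(1+O(\zeta))\,q'(u)/q(u)$. After normalization, the nonzero vectors $(T(y'|x_u)/T(y|x_u))_u$ and $(q'(u)/q(u))_u$ are thus within $O(\zeta)$ of each other. Both range over finite sets, so for small $\zeta$ they coincide. This is resonance. The last case is therefore impossible, and \eqref{eq:claim} is proved.

Averaging \eqref{eq:claim} gives $P(j\text{ unsure}|N)\ge c_2\kappa_1/4$ for each $j$ matched in $\mc M'$. The expected number of unsure $j$ is then at least $c_1c_2\alpha\kappa\kappa_1n/8$. This constant does not depend on $\beta$, which contradicts Step 4 when $\beta$ is small.
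\end{IEEEproof}

\subsection{Tilting the noise}

We treat the two bounds together, with the following conventions.
\begin{itemize}
\item For a general channel, $w=\ell(Y,Z')$, $\bar X=Y$ and $\xi=(U,X,Y,w)$. The \emph{free} coordinates are those of $Z$.
\item For a non-resonant channel, $w=\ell(N')$, $\bar X=X$ and $\xi=(U,X,w)$. All coordinates of $N$ are free.
\end{itemize}
Given $\xi$, the free coordinates are independent, with their original laws. By Lemma \ref{lem:w} and Proposition \ref{prop:digital}, in both cases
\begin{align}
\E\,d_H(w,\ell(N))=o(n),\qquad\E\,D\big(P_{U|w,\bar X}\,\big\|\,\textstyle\bigotimes_iw_i\big)=o(n).\label{eq:both}
\end{align}
Define the bounded scores $s_i=\log\big(P_{w_i}(Z_i)/P_Z(Z_i)\big)$ and $s_j=\iota(X_j,Y_j)$. Let $S^2=\sum_k\Var(s_k|\xi)$, where $k$ runs over the free coordinates. Lemma \ref{lem:types} gives $S^2\ge n(\V-o(1))$ in probability.

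Fix $\eta\in(0,1)$. Call $\xi$ \emph{good} if
\[
S^2\ge(1-\eta)n\V\qquad\text{and}\qquad P\big(|\Omega|>n/\log n\,\big|\,\xi\big)\le n^{-1/2}\log^3n.
\]
Since $\E|\Omega|=O(n\eps_n)$, two uses of Markov's inequality show that $\xi$ is good with probability tending to one. Put $\theta=(1-\eta)\sqrt{\log n}/S$ for good $\xi$, and $\theta=0$ otherwise. Then $\theta=O(\eps_n)$.

For $t\in[0,1]$, let $P_t$ keep the law of $\xi$ and multiply the conditional law of each free coordinate by $e^{-t\theta s_k}$, with normalization. The functions $\ell_i$ and $\Omega$ are not changed. All estimates below are uniform in $t$.

\emph{Step 1: the defect stays small.} Under $P_t$ and given a good $\xi$, the variable $\log(dP_t/dP)$ has variance $O(\log n)$ and mean
\[
\tfrac12t^2\theta^2S^2+O(n\theta^3)\le\tfrac12(1-\eta)^2\log n+o(1).
\]
Hence $D(P_t\|P)=O(\log n)$. By Chebyshev's inequality,
\[
P_t\big(|\Omega|>n/\log n\,\big|\,\xi\big)\le o(1)+n^{(1-\eta)/2}\,n^{-1/2}\log^3n=o(1).
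\]
As $|\Omega|=O(n)$, we obtain $\E_t|\Omega|=o(n)$.

\emph{Step 2: the labels are recovered.} Let $\hat P$ be the law of $(w,\bar X,U,N)$ obtained from $P$ by replacing $P_{U|w,\bar X}$ with $\bigotimes_iw_i$. The density $dP/d\hat P$ depends only on $\xi$. So \eqref{eq:both} gives $D(P_t\|\hat P)=o(n)$. Under $\hat P$, the law of $U$ given $(w,\bar X,N)$ is $\bigotimes_iw_i^{Z_i}$. Therefore
\begin{align}
\sum_i\E_tD\big(P_t(U_i=\cdot\,|w,\bar X,N)\,\big\|\,w_i^{Z_i}\big)=o(n).\label{eq:star}
\end{align}
Let $\Omega_w$ be $\Omega$ with $w_i$ in place of $\ell_i$. By \eqref{eq:both}, $\E\Omega_w=o(n)$. Each term of $\Omega_w$ is bounded and involves at most one free coordinate, so $\E_t\Omega_w=\E\Omega_w+O(n\eps_n)$. Consequently
\[
o(n)=\E_t[\Omega-\Omega_w]=\sum_i\E_t\log\frac{w_i^{Z_i}(U_i)}{\nu_i(U_i)}=\sum_i\E_tD(w_i^{Z_i}\|\nu_i)+o(n),
\]
where the last equality uses \eqref{eq:star} and Pinsker's inequality. Inequality \eqref{eq:T4} applies under $P_t$ and gives
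\begin{align}
\E_t\,d_H(w,\ell(N))=o(n).\label{eq:wt}
\end{align}
By \eqref{eq:star}, \eqref{eq:wt} and convexity, $\sum_i\E_t\|P_t(U_i=\cdot\,|N)-\nu_i\|_1=o(n)$. For each of the finitely many values of $\nu_i$, the map $p\mapsto\sum_up(u)|\log(p(u)/\nu_i(u))|$ is continuous on the laws with support in that of $\nu_i$, and it vanishes at $\nu_i$. Using \eqref{eq:wt} once more,
\begin{align}
\sum_i\E_t|r_i|=o(n),\qquad\text{where }r_i=\log\frac{P_t(U_i|N)}{w_i^{Z_i}(U_i)}.\label{eq:ri}
\end{align}

\emph{Step 3: the input is recovered.} This step concerns only the non-resonant case, in which $H(X|w)=o(n)$. Choose $\gamma_n\to0$ such that, with $P_t$-probability tending to one,
\begin{align}
P(X|w)\ge e^{-\gamma_nn}\qquad\text{and}\qquad d_H(w,\ell(N))\le\gamma_nn.\label{eq:ev}
\end{align}
For a label sequence $v$, let $\Lambda(v,r)$ be the set of words $x$ such that $P(X=x|w=v')\ge e^{-\gamma_nn}$ for some $v'$ within Hamming distance $r$ of $v$. Then $|\Lambda(v,2\gamma_nn)|\le e^{o(n)}$.

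Let $\hat X(N)$ maximize $T^m(Y|x)$ over $\Lambda(\ell(N),\gamma_nn)$. On the event \eqref{eq:ev}, this set contains $X$ and is contained in $\Lambda(w,2\gamma_nn)$, which depends only on $\xi$. For each fixed word $x$, the Bhattacharyya bound gives
\[
P_t\big(T^m(Y|x)\ge T^m(Y|X)\,\big|\,\xi\big)\le\exp\big(O(n\eps_n)-c\,d_H(x,X)\big).
\]
A union bound yields $\E_td_H(\hat X,X)=o(n)$. By Fano's inequality,
\begin{align}
\sum_j\E_t|r_j|=o(n),\qquad\text{where }r_j=\log P_t(X_j|N).\label{eq:rj}
\end{align}

\emph{Step 4: differentiation.} Put $\Gamma_t=\log\big(P_t(N)/\Pi(N)\big)$ and $\Phi(t)=\E_t\Gamma_t$. Thus $\Phi(0)=D(P_N\|\Pi)$ and $\Phi(1)\ge0$. Differentiating the finite sum that defines $\Phi$ gives
\begin{align}
-\Phi'(t)=\sum_k\E_t\Big[\theta\,\big(s_k-\E_t[s_k|\xi]\big)\,\Gamma_t\Big].\label{eq:der}
\end{align}
For a free channel coordinate, Bayes' rule at the true input reads
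\[
P_t(N)=P_t(N_{-j},X_j)\,\frac{P_t(Y_j|X_j,N_{-j})}{P_t(X_j|N)}.
\]
The numerator of the fraction is a mixture of tilts of $T(\cdot|X_j)$, so it equals $T(Y_j|X_j)e^{O(\eps_n)}$. For a side-information coordinate the same identity holds with $(U_i,Z_i)$ in place of $(X_j,Y_j)$, and we substitute $P(Z_i|U_i)=w_i^{Z_i}(U_i)P_{w_i}(Z_i)/w_i(U_i)$. In both cases,
\[
\Gamma_t=s_k-r_k+O(\eps_n)+\big(\text{a function of }\xi\text{ and }N_{-k}\big).
\]
The last term contributes nothing to \eqref{eq:der}, by conditional independence. The variance of $s_k$ given $\xi$ changes by $O(\eps_n)$ under the tilt. With \eqref{eq:ri} and \eqref{eq:rj}, we obtain
\[
-\Phi'(t)=\E[\theta S^2]+o(n\eps_n)\ge\big((1-\eta)^{3/2}-o(1)\big)\sqrt{\V n\log n}.
\]
Integrating over $t\in[0,1]$ and letting $\eta$ tend to zero proves \eqref{eq:goal}. This completes the proof of Theorem \ref{thm:main}.

\end{document}
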